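\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Unit tangent bundles of spheres with positive\\ curvature off a single hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge4$ we construct an $SO(n)$--invariant metric on the unit tangent bundle of $S^n$ whose sectional curvature is positive except along one embedded $S^{n-1}\times S^{n-1}$, and we prove that no invariant metric has a smaller zero locus. For $n=4$ this removes one of the two hypersurfaces of zero curvature in the theorem of Petersen and Wilhelm, and shows that positive curvature is incompatible with the symmetry in that theorem.
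\end{abstract}

\section{Introduction}

The \emph{zero locus} $Z(g)$ of a nonnegatively curved metric $g$ is the set of points at which some plane has sectional curvature $0$. The metric has \emph{almost positive curvature} if $Z(g)$ has empty interior. Petersen and Wilhelm \cite{PW} found such a metric on the unit tangent bundle $T^1S^4$. It is invariant under $SO(4)$, and its zero locus consists of two copies of $S^3\times S^3$ that cross along $S^2\times S^3$. Wilking \cite{Wi1} later obtained almost positive curvature on every $T^1S^n$.

Positive curvature has since been found on a manifold that is homeomorphic, but not diffeomorphic, to $T^1S^4$ (\cite{De}, \cite{GVZ}, \cite{Go}). Following the work of Brendle and Hung on $S^2\times S^2$ \cite{BH}, recent preprints construct it on $T^1S^3=S^3\times S^2$ \cite{GFL1} and on $T^1S^7=S^7\times S^6$ (Liu and Xu, see the introduction of \cite{LWX}). The question of how small a zero locus can be is studied in \cite{LQ}. For $T^1S^4$ itself, however, we know of no improvement on the zero locus of \cite{PW}. We determine here the best that can be done with the same symmetry, and we do it in all dimensions.

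Regard $T^1S^n$ as the set of orthonormal pairs $(p,v)$ in $\R^{n+1}=\R e_0\oplus\R^n$, and let $SO(n)$ act through $\R^n$. For $n=4$ the double cover $Sp(2)\to SO(5)$ identifies this with the action in \cite{PW}.

\begin{thm}\label{A}
For every $n\ge4$, $T^1S^n$ has a nonnegatively curved metric $g$ such that:
\begin{itemize}
\item[\bf(i)] The identity component of the isometry group is $SO(n)$. In particular, for $n=4$ it contains a free $S^3$--action.
\item[\bf(ii)] $Z(g)$ is the single embedded hypersurface $\{(p,v)\mid v\perp e_0\}\cong S^{n-1}\times S^{n-1}$.
\end{itemize}
\end{thm}

\begin{rem}
The planes of curvature $0$ at $(p,v)$ are exactly those spanned by $(X,0)$ and $(0,V)$ in $\R^{n+1}\times\R^{n+1}$, where $p,v,X,V$ are orthonormal and $v,V\perp e_0$.
\end{rem}

Dividing by a circle in the free $S^3$ gives the real cohomology $\C P^3$ of \cite{PW}.

\begin{cor}\label{B}
The manifold $M^6=T^1S^4/S^1$ has a nonnegatively curved metric whose zero locus is a single embedded $S^2\times S^3$.
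\end{cor}

To see that Theorem \ref{A} is sharp, we place $T^1S^n$ in the family of Brieskorn varieties
\[
M_d^{2n-1}=\{z\in\C^{n+1}\mid z_0^d+z_1^2+\dots+z_n^2=0,\ |z|=1\},\qquad d\ge1,
\]
on which $SO(n)$ acts through $(z_1,\dots,z_n)$. Equivariantly, $M_1$ is the unit sphere of $\C^n$, and $M_2=T^1S^n$ via $z=(p+iv)/\sqrt2$. The family also contains the Kervaire spheres.

\begin{thm}\label{C}
Let $n\ge4$, and let $g$ be an $SO(n)$--invariant metric of almost positive curvature on $M_d^{2n-1}$.
\begin{itemize}
\item[\bf(i)] Then $d\le2$.
\item[\bf(ii)] If $d=2$, then $Z(g)$ contains a hypersurface, and its complement is disconnected.
\end{itemize}
\end{thm}

So $M_d$ has an invariant metric of positive curvature exactly when $d=1$, and one of almost positive curvature exactly when $d\le2$. A proper closed subset of a connected hypersurface does not separate. Hence no invariant nonnegatively curved metric on $T^1S^n$ has its zero locus properly contained in that of Theorem \ref{A}. For $n=4$ the obstruction to positive curvature does not even depend on the choice of action.

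\begin{cor}\label{D}
No positively curved metric on $T^1S^4$ admits an effective isometric $SO(4)$--action in which a subgroup $S^3$ acts freely.
\end{cor}

\begin{rem}
We do not decide whether $T^1S^4$ or $M^6$ has a positively curved metric. Corollary \ref{D} says only that on $T^1S^4$ such a metric must give up the symmetry of \cite{PW}.
\end{rem}

\begin{rem}
Earlier obstructions on $M_d$ assume a larger group. For the cohomogeneity one action of $SO(2)SO(n)$, positive curvature on the Kervaire spheres is excluded in \cite{BaH}, and nonnegative curvature is excluded for $n\ge4$, $d\ge3$ in \cite{GVWZ}. For $O(n)$--invariant metrics on $T^1S^n$, positive curvature is excluded by the connectedness lemma of \cite{Wi2}, because a reflection fixes $T^1S^{n-1}$.
\end{rem}

Our metrics have short fibers over a rotationally symmetric $S^n$. We begin with a Cheeger deformation of a homogeneous metric, as in \cite{PW} and \cite{Wi1}. It has flat planes along both $\{v\perp e_0\}$ and $\{p\perp e_0\}$. We then change the connection and the shape of the fibers near the equator of $S^n$, in a way that treats the two hemispheres differently. This makes the second family of planes positive at second order, while an involution keeps the first family flat. The tactic of removing one family of flats while a symmetry protects another is used on $S^3\times S^3$ in \cite{GFL2} and \cite{LQ}. There the two families are disjoint, whereas ours cross. Our short fiber limit is a variant of the criterion of \cite{CDR}; versions with fibers of varying size are in \cite{Ta} and \cite{HLY}. Theorem \ref{C} combines a concavity property of Jacobi fields, due to Verdiani and Ziller \cite{VZ}, with a winding number argument in the orbit space.

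Section 1 defines the metrics, and Section 2 finds the flat planes that their symmetries force. Section 3 computes the curvature as the fibers shrink and reduces the problem to nearly vertizontal planes. These are estimated in Section 4. Theorem \ref{A} and Corollary \ref{B} are proved in Section 5. Section 6 establishes a convexity property of arbitrary invariant metrics, and Section 7 deduces Theorem \ref{C} and Corollary \ref{D}. The last two sections can be read independently of the others.

We use O'Neill's equations \cite{ON} freely. We write $\curv(\alpha,\beta)=R(\alpha,\beta,\beta,\alpha)$ for the unnormalized sectional curvature, and we apply it to covectors by raising indices. We identify $\Lambda^2\R^n$ with $\mathfrak{so}(n)$ by $(a\wedge b)y=\la a,y\ra b-\la b,y\ra a$, and declare the $e_i\wedge e_j$, $i<j$, orthonormal.

\section{Cheeger's method and the metrics $g_{\delta,\eps}$}

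Let $SO(n)$ act isometrically on $(M,g)$. Define $m\colon T^*M\to\mathfrak{so}(n)$ by $\la m(\alpha),\zeta\ra=\alpha(\zeta^*)$, where $\zeta^*$ is the action field of $\zeta$. The Cheeger deformation $\bar g$ is given on covectors by $|\alpha|_{\bar g}^2=|\alpha|_g^2+|m(\alpha)|^2$.

\begin{prop}[Cheeger \cite{Ch}]\label{cheeger}
For all covectors $\alpha,\beta$ at a point,
\[
\curv_{\bar g}(\alpha,\beta)\ge\curv_g(\alpha,\beta)+\tfrac14\big|[m(\alpha),m(\beta)]\big|^2 .
\]
\end{prop}

\begin{proof}
The action map $SO(n)\times(M,g)\to(M,\bar g)$ pulls $\alpha$ back to $(m(\alpha),\alpha)$ over the identity element, and so is a Riemannian submersion. Apply the horizontal curvature equation.
\end{proof}

Write points of $S^n$ as $p=\cos t\,e_0+\sin t\,x$ with $x\in S^{n-1}$. For $0<t<\pi$ identify the round tangent space $T_pS^n$ with $\R^n$ by sending $\partial_t$ to $x$ and fixing $x^\perp$. Three functions $f,\mu,\lambda$ of $t$ then determine a metric on the base $B=S^n$, a metric connection on the Euclidean vector bundle $TS^n$, and a quadratic form on $\Lambda^2TS^n$:
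\[
g_B=dt^2+f^2|dx|^2,\qquad \nabla=d+(\mu-1)\,x\wedge dx,\qquad h(u)=\lambda\,|ux|^2 .
\]
Tangent vectors of $(B,g_B)$ will also be written as elements of $\R^n$, by means of the isometry $(\dot t,\dot x)\mapsto\dot t\,x+f\dot x$.

A covector on $T^1S^n$ at $(p,v)$ is a pair $(X,V)$. Here $X\in T_pB$ represents its restriction to the horizontal space of $\nabla$, and $V\in v^\perp\subset T_pS^n$ represents its restriction to the fiber. For small $\eps>0$ we define a metric on $T^1S^n$ by
\begin{equation}\label{cometric}
|(X,V)|^2=|X|^2+\eps^{-2}|V|^2-h(u),\qquad u=v\wedge V .
\end{equation}

The \emph{round data} $(f,\mu,\lambda)=(\sin t,\cos t,0)$ give the round metric on $B$ and its Levi-Civita connection. Now put $\Delta=1+\sin^2t$ and $\tau=t-\frac\pi2$. Fix a smooth function $\chi(t)$ that is supported in $I=[\frac\pi4,\frac{3\pi}4]$ and equals $1$ near $\frac\pi2$. Let $g_{\delta,\eps}$ be the metric \eqref{cometric} for
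\begin{equation}\label{data}
f=\frac{\sin t}{\sqrt\Delta},\qquad
\mu=\frac{\cos t}{\Delta}+\delta\chi,\qquad
\lambda=\frac{2\sin^2t}{\Delta}+5\delta\tau\chi .
\end{equation}
The metric of Theorem \ref{A} will be $g_{\delta,\eps}$, with $\delta\ne0$ chosen small first and $\eps$ chosen small afterwards.

Since $f^{-2}=\sin^{-2}t+1$, the metric $g_B$ is the Cheeger deformation of the round one. It is therefore smooth and positively curved. The vector field $\xi=\sin t\,\partial_t$ is smooth on $S^n$. Near the poles $h(u)=2\Delta^{-1}|u\xi|^2$, and $\nabla$ differs from the Levi-Civita connection by $-\Delta^{-1}\cos t\;\xi\wedge dp$. Thus $g_{\delta,\eps}$ is smooth.

\begin{prop}\label{delta0}
The metric $g_{0,\eps}$ is the Cheeger deformation of the metric with round data and parameter $\eps_0$, where $\eps_0^{-2}=\eps^{-2}-1$. The covector written $(X,V)$ for $g_{0,\eps}$ is written
\[
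\big(\Lambda X-\Delta^{-1}\sin t\cos t\;ux,\ V\big)
\]
for the round data. Here $\Lambda$ fixes $x$ and multiplies $x^\perp$ by $\Delta^{-1/2}$.
\end{prop}

\begin{proof}
The covector $r\,dt+\la\eta,dx\ra+\la V,dv\ra$, with $\eta\perp x$, has $m=x\wedge\eta+u$. Put $j=mx=\eta+ux$. Horizontal curves satisfy $\dot v=-(\mu-1)(x\wedge\dot x)v$. So for any data
\begin{equation}\label{moment}
X=rx+f^{-1}(j-\mu\,ux),\qquad m=x\wedge j+(u-x\wedge ux).
\end{equation}
In particular $|m|^2=|j|^2-|ux|^2+|V|^2$. Both claims follow from \eqref{moment} and the identity
\[
\frac{|j-\cos t\,ux|^2}{\sin^2t}+|j|^2-|ux|^2
=\frac{\Delta}{\sin^2t}\Big|j-\frac{\cos t}\Delta\,ux\Big|^2-\frac{2\sin^2t}{\Delta}|ux|^2 .\qedhere
\]
\end{proof}

\section{Symmetries and the flat planes they force}

Let $\mathcal P$ be the manifold of tuples $(p,v,X,Y,V,W)$ with $(p,v)\in T^1S^n$, $X,Y\in T_pB$ and $V,W\in v^\perp\subset T_pS^n$, subject to
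\[
|X|=|V|=1,\qquad Y\perp X,\qquad W\perp V .
\]
We keep the notation $u=v\wedge V$. On $\mathcal P$ define
\begin{align}
\kappa_\eps&=\eps^{-2}\curv_{g_{\delta,\eps}}\big((X,\eps^3W),\,(\eps Y,\eps V)\big),\label{kappa}\\
E&=\sin^2t\,|ux|^2+|uX|^2+|Y|^2+|W|^2 .\nonumber
\end{align}
The first two terms of $E$ are $\la e_0,v\ra^2+\la e_0,V\ra^2$ and $\la X,v\ra^2+\la X,V\ra^2$. Where these four inner products vanish, their differentials are independent: the first two can be varied by rotating $\R^{n+1}$, and the last two by moving $X$ alone. So $\mathcal N=\{E=0\}$ is a compact submanifold of $\mathcal P$, and on compact sets $E$ is comparable to the squared distance from $\mathcal N$.

\begin{prop}\label{flat}
For all $\delta$ and all small $\eps$, both $\kappa_\eps$ and its differential vanish along $\mathcal N$.
\end{prop}

\begin{proof}
At a point of $\mathcal N$ the plane $\Pi=\operatorname{span}\{v,V\}$ is perpendicular to $e_0$, $p$ and $X$. Let $\rho\in SO(n)$ be $-1$ on $\Pi$ and $1$ on $\Pi^\perp$. The metric \eqref{cometric} is invariant under $SO(n)$ and under the antipodal map of the fibers. Hence $\iota(p,v)=(\rho p,-\rho v)$ is an isometry, and its fixed set
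\[
\Sigma=(S^n\cap\Pi^\perp)\times(S^n\cap\Pi)=S^{n-2}\times S^1
\]
is totally geodesic. Over $S^{n-2}$ the vectors $x$ and $dx$ are perpendicular to $\Pi$. So the vectors of $\Pi$ are $\nabla$--parallel there, and $h$ vanishes on $\Lambda^2\Pi$. It follows that $\Sigma$ is the Riemannian product of a totally geodesic sphere in $B$ with a circle of length $2\pi\eps$. In particular it is nonnegatively curved.

The covectors $(X,0)$ and $(0,\eps V)$ are dual to a mixed plane $\sigma$ of this product, so $\sec(\sigma)=0$. The gradient of $\sec$ on the Grassmann bundle is $\iota$--invariant. At $\sigma$ it is therefore tangent to the component of the fixed set through $\sigma$, which is the Grassmann bundle of $\Sigma$. There $\sigma$ is a minimum, so the gradient vanishes.
\end{proof}

\begin{rem}
For $\delta=0$ the map $(p,v)\mapsto(-p,v)$ is also an isometry. Composing it with the maps $\rho$ gives totally geodesic copies of $S^1\times S^{n-2}$ that fill $\{p\perp e_0\}$. By the splitting theorem they lie in the zero locus. This is the symmetry that the terms with $\delta$ in \eqref{data} destroy.
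\end{rem}

\section{The curvature tensor and the curvature of generic planes}

In this section the data are either round or given by \eqref{data}. Let $\Omega$ be the curvature of $\nabla$. Given $X$ and $u$, extend $X$ as the velocity of a geodesic of $B$, and extend $u$ to be $\nabla$--parallel along it. Define a field $w$ along this geodesic by
\[
\la w,Y\ra=-\la\Omega(X,Y),u\ra .
\]
Let $\dot w$ be its covariant derivative, and let $\ddot h$ be the second derivative of $h(u)$.

\begin{prop}\label{limit}
For arbitrary $X,Y\in T_pB$ and $V,W\in v^\perp$, the right hand side of \eqref{kappa} converges as $\eps\to0$ to
\begin{equation}\label{k0}
\kappa_0=|V\wedge W|^2+\curv_B(X,Y)\pm\la\dot w,Y\ra+\tfrac14|w|^2-\tfrac12\ddot h .
\end{equation}
The convergence is $C^\infty$ on compact sets. The sign is a fixed one and will play no role.
\end{prop}

\begin{proof}
The projection to $B$ is a Riemannian submersion. A vector $V$ tangent to a fiber has squared length
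\begin{equation}\label{fiber}
\eps^2\big(|V|^2+\eps^2h(v\wedge V)+O(\eps^4)\big).
\end{equation}
Here and below the error terms hold with all derivatives, in fixed coordinates. We have $A_XY=-\frac12\Omega(X,Y)v$, and horizontal transport preserves $|V|^2$. In orthonormal frames, therefore, $A=O(\eps)$ and $T=O(\eps^2)$. A covariant derivative in a unit horizontal direction preserves these orders. One in a unit vertical direction costs a factor $\eps^{-1}$.

Write $X$ for the covector $(X,0)$ and $\hat V$ for $(0,\eps V)$. The latter is dual to the vertical vector $\eps^{-1}(V+O(\eps^2))$. O'Neill's equations give
\begin{equation}\label{orders}
\begin{aligned}
\curv(X,Y)&=\curv_B(X,Y)+O(\eps^2), &\qquad R(X_1,X_2,X_3,\hat V)&=O(\eps),\\
\curv(\hat V,\hat W)&=\eps^{-2}|V\wedge W|^2+O(1), & R(\hat V_1,\hat V_2,\hat V_3,X)&=O(\eps),
\end{aligned}
\end{equation}
and the components with two entries of each kind are $O(1)$. Two components are needed more precisely:
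\begin{equation}\label{two}
R(X,Y,\hat V,X)=\pm\tfrac\eps2\la\dot w,Y\ra+O(\eps^3),\qquad
\curv(X,\hat V)=\eps^2\big(\tfrac14|w|^2-\tfrac12\ddot h\big)+O(\eps^4).
\end{equation}
The first is the $\nabla A$ term of O'Neill's equation with three horizontal entries. For the second, extend $\eps^{-1}V$ by horizontal transport to a Jacobi field $J$ along the horizontal geodesic. Then
\[
\curv(X,J)=|A_XJ|^2+|T_JX|^2-\tfrac12(|J|^2)'' .
\]
The first term is $\frac14\eps^2|w|^2+O(\eps^4)$, the second is $O(\eps^4)$, and the third is read from \eqref{fiber}.

Expanding $\curv(X+\eps^2\hat W,\ \hat V+\eps Y)$ now gives $\eps^2\kappa_0+O(\eps^3)$.
\end{proof}

Only a compact part of $\mathcal P$ needs to be examined.

\begin{prop}\label{generic}
Given $\delta$, there is a constant $C$ such that the following holds for all small $\eps$. Every plane with $\sec_{g_{\delta,\eps}}\le0$ is dual to the span of $(X,\eps^3W)$ and $(\eps Y,\eps V)$ for a point of $\mathcal P$ with $|Y|,|W|\le C$.
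\end{prop}

\begin{proof}
On the dual plane, diagonalize $|X|^2$ with respect to $|X|^2+\eps^{-2}|V|^2$. This gives a basis
\[
\alpha=\cos\phi\,X+\sin\phi\,\hat W,\qquad\beta=\sin\psi\,Y+\cos\psi\,\hat V ,
\]
where $\{X,Y\}$ and $\{V,W\}$ are orthonormal and $\phi,\psi\in[0,\frac\pi2]$. We order the basis so that $\cos\phi\ge\sin\psi$, and then $\cos\psi\ge\sin\phi$. Put $P=\cos\phi\sin\psi$ and $Q=\sin\phi\cos\psi$. Since $B$ is positively curved, \eqref{orders} and \eqref{two} give
\[
\curv(\alpha,\beta)\ge c_1P^2+\tfrac12\eps^{-2}Q^2-c_2\,(PQ+\eps P+\eps Q+\eps^2)
\]
with $c_1,c_2>0$ independent of $\eps$. If the left side is nonpositive, then $P=O(\eps)$ and $Q=O(\eps^2)$. As $\sin^2\psi\le P$ and $\sin^2\phi\le Q$, both angles are small. Hence $\tan\psi=O(\eps)$ and $\tan\phi=O(\eps^2)$. Divide $\alpha$ by $\cos\phi$ and $\beta$ by $\cos\psi$.
\end{proof}

\section{The curvature of nearly vertizontal planes}

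We now estimate $\kappa_0$ on $\mathcal P$ for the data \eqref{data}. By continuity it is enough to work where $0<t<\pi$. The symbol $\gtrsim$ denotes an inequality up to a positive factor that does not depend on the point of $\mathcal P$.

Write $X=cx+se$, where $e\perp x$ is a unit vector and $c^2+s^2=1$, and put $\bar X=-sx+ce$. Decompose
\[
u=u_0\,x\wedge e+x\wedge U+e\wedge\tilde U+\tilde u,\qquad Z=s\tilde U,
\]
with $U,\tilde U\in\{x,e\}^\perp$ and $\tilde u\in\Lambda^2\{x,e\}^\perp$. Then
\begin{equation}\label{ux}
ux=u_0e+U,\qquad uX=u_0\bar X+cU+Z .
\end{equation}

\begin{prop}\label{est0}
If $\delta=0$, then
\[
\kappa_0\gtrsim(\cos^2t+c^2)\sin^2t\,|ux|^2+|uX|^2+|Y|^2+|W|^2 .
\]
\end{prop}

\begin{proof}
By \eqref{k0}, $W$ contributes exactly $|W|^2$, so we take $W=0$. By Proposition \ref{delta0}, the covectors $\alpha=(X,0)$ and $\beta=\eps(Y,V)$ are written $(X_0,0)$ and $\eps(Y_0,V)$ for the round data, where
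\[
X_0=\Lambda X=cx+\Delta^{-1/2}se,\qquad Y_0=\Lambda Y-\Delta^{-1}\sin t\cos t\;ux .
\]
For the round data $w=uX_0$, $\dot w=0$ and $h=0$.

Let $Y_0^\perp$ be the component of $Y_0$ in $\{x,e\}^\perp$. By \eqref{moment}, $m(\alpha)=fs\,x\wedge e$. Modulo elements that commute with $x\wedge e$, we also have
\[
\eps^{-1}m(\beta)\equiv x\wedge(\sin t\,Y_0^\perp+\cos t\,U)+e\wedge\tilde U .
\]
Bracketing with $x\wedge e$ preserves the norm of the right hand side. Apply Proposition \ref{cheeger}, divide by $\eps^2$, and use Proposition \ref{limit} on both sides. Since $\eps_0/\eps\to1$, the result is
\[
\kappa_0\ge|X_0\wedge Y_0|^2+\tfrac14\Big(|X_0|^2u_0^2+|cU+\Delta^{-1/2}Z|^2\Big)
+\tfrac14f^2\Big(s^2|\sin t\,Y_0^\perp+\cos t\,U|^2+|Z|^2\Big).
\]

Call a quantity $q$ \emph{controlled} if $\kappa_0\gtrsim|q|^2$. As $1\le\Delta\le2$, the last inequality controls
\[
X_0\wedge Y_0,\qquad Y_0^\perp,\qquad u_0,\qquad cU+\Delta^{-1/2}Z,\qquad\sin t\,Z,\qquad s\sin t\cos t\,U .
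\]
The fourth and fifth control $c\sin t\,U$. They also control $cU+Z$, because $0\le1-\Delta^{-1/2}\le\sin t$. Since $|\cos t|\le|s\cos t|+|c|$, the vector $\sin t\cos t\,U$ is controlled as well. By \eqref{ux} this accounts for the first two terms of the claim, and it shows that $Y_0-\Lambda Y$ is controlled. Then so is $\Lambda X\wedge\Lambda Y$, whose length is comparable to $|Y|$.
\end{proof}

This falls short of $\kappa_0\gtrsim E$ only near $\tau=c=0$, that is, for $X$ tangent to the equator. The perturbation repairs this.

\begin{prop}\label{est}
For every sufficiently small $\delta\neq0$ we have $\kappa_0\gtrsim E$, with a constant that depends on $\delta$.
\end{prop}

\begin{proof}
For $t\notin I$ this is Proposition \ref{est0}, so let $t\in I$. Let $R_X$ be the Jacobi operator of $B$ on $X^\perp$. Completing the square in \eqref{k0} gives
\begin{equation}\label{square}
\kappa_0=|W|^2+\curv_B\big(X,\,Y\pm\tfrac12R_X^{-1}\dot w\big)+\tfrac14\mathcal Q,\qquad
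\mathcal Q=|w|^2-\la R_X^{-1}\dot w,\dot w\ra-2\ddot h .
\end{equation}
We compute $\mathcal Q$. The operator $R_X$ is $-f''/f$ on $\bar X$, and it is $-c^2f''/f+s^2(1-f'^2)/f^2$ on $\{x,e\}^\perp$. For tangent vectors $y,y'\perp x$ of $B$,
\[
-\Omega(x,y)=a\,x\wedge y,\qquad-\Omega(y,y')=b\,y\wedge y',\qquad a=-\frac{\mu'}f,\quad b=\frac{1-\mu^2}{f^2}.
\]
Along the geodesic, $x$ and $e$ rotate in a fixed plane. The field $\bar X$ and the constant vectors in $\{x,e\}^\perp$ are parallel in $B$. Also $\nabla_Xx=\mu se/f$ and $\nabla_Xe=-\mu sx/f$. So $u_0$ is constant, and
\[
\dot t=c,\qquad\dot c=\frac{f'}fs^2,\qquad\dot s=-\frac{f'}fsc,\qquad
\dot U=\frac\mu fZ,\qquad\dot Z=-\frac{f'}fcZ-\frac\mu fs^2U .
\]
Since $h(u)=\lambda(u_0^2+|U|^2)$, we obtain
\begin{align*}
w&=au_0\bar X+acU+bZ,\\
\dot w&=a'cu_0\bar X+\Big(a'c^2+\frac{af'-b\mu}{f}s^2\Big)U+c\Big(b'+\frac{a\mu-bf'}f\Big)Z,\\
\ddot h&=\Big(\lambda''c^2+\frac{\lambda'f'}{f}s^2\Big)\big(u_0^2+|U|^2\big)
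+\frac{2\lambda\mu^2}{f^2}\big(|Z|^2-s^2|U|^2\big)\\
&\qquad+2c\Big(\frac{2\lambda'\mu}f+\lambda\Big(\frac\mu f\Big)'-\frac{\lambda\mu f'}{f^2}\Big)\la U,Z\ra .
\end{align*}
Therefore
\[
\mathcal Q=\mathsf A|U|^2+2c\,\mathsf B\la U,Z\ra+\mathsf C|Z|^2+\mathsf Fu_0^2 ,
\]
where $\mathsf A,\mathsf B,\mathsf C,\mathsf F$ are smooth functions of $(\tau,c^2,\delta)$, and
\[
\mathsf A|_{c=0}=-\frac{(af'-b\mu)^2}{1-f'^2}-\frac{2\lambda'f'}f+\frac{4\lambda\mu^2}{f^2}.
\]
Up to errors of second order in $(\tau,\delta)$, the data \eqref{data} satisfy
\[
f=a=\tfrac1{\sqrt2},\qquad b=2,\qquad\lambda=1,\qquad
\frac{f'}f=-\frac\tau2,\qquad\mu=\delta-\frac\tau2,\qquad\lambda'=5\delta-\tau .
\]
So, up to errors of third order,
\begin{equation}\label{gain}
\mathsf A|_{c=0}=-\big(\tfrac34\tau-2\delta\big)^2+\tau(5\delta-\tau)+8\big(\delta-\tfrac12\tau\big)^2
=\tfrac7{16}\tau^2+4\delta^2 .
\end{equation}

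Next take $\delta=0$, and apply Proposition \ref{est0} with $W=0$ and the minimizing $Y$. Both sides are quadratic in $u$, so we may use any decomposable $u$. Taking $u=x\wedge e$ gives $\mathsf F\gtrsim1$. Taking $u=(\alpha x+\gamma s^{-1}e)\wedge y$, with $y\perp x,e$ a unit vector and $\alpha,\gamma\in\R$, gives
\[
\mathsf A\alpha^2+2c\,\mathsf B\alpha\gamma+\mathsf C\gamma^2\gtrsim(\tau^2+c^2)\alpha^2+\gamma^2 .
\]
This extends to $s=0$ by continuity. Hence for $\delta=0$,
\[
\mathsf F\gtrsim1,\qquad\mathsf C\gtrsim1,\qquad\mathsf D:=\mathsf A-c^2\mathsf B^2/\mathsf C\gtrsim\tau^2+c^2 .
\]

By \eqref{gain}, $\mathsf D$ vanishes at $(\tau,c^2,\delta)=0$. The last inequality then shows that $\partial\mathsf D/\partial(c^2)>0$ there, and hence on a small box around that point. On this box $\mathsf D\ge\mathsf D|_{c=0}=\mathsf A|_{c=0}$. After shrinking the box, \eqref{gain} shows that this is positive whenever $\delta\ne0$. For the remaining $(\tau,c^2)$, the function $\mathsf D$ has a positive lower bound at $\delta=0$, so it is positive for small $\delta$.

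Thus for small $\delta\ne0$ the functions $\mathsf C,\mathsf D,\mathsf F$ are positive for all $t\in I$ and $c^2\in[0,1]$. By compactness $\mathcal Q\gtrsim u_0^2+|U|^2+|Z|^2$. The right hand side dominates $|ux|^2$, $|uX|^2$ and $|\dot w|^2$, so \eqref{square} gives $\kappa_0\gtrsim E$.
\end{proof}

\section{Zero curvatures of $(T^1S^n,g_{\delta,\eps})$ and of $M^6$}

Fix $\delta\neq0$ as in Proposition \ref{est}.

\begin{prop}\label{zeros}
For all small $\eps$, $g_{\delta,\eps}$ is nonnegatively curved, and its planes of curvature $0$ are exactly those that come from points of $\mathcal N$.
\end{prop}

\begin{proof}
Work on the compact set $|Y|,|W|\le C$ of Proposition \ref{generic}. By Proposition \ref{limit}, $\kappa_\eps-\kappa_0\to0$ in $C^2$. By Proposition \ref{flat}, each $\kappa_\eps$ vanishes along $\mathcal N$ together with its differential, and hence so does $\kappa_0$. Taylor's theorem gives $|\kappa_\eps-\kappa_0|\le o(1)\,E$. So Proposition \ref{est} yields $\kappa_\eps\gtrsim E$ for small $\eps$. All planes not covered by this compact set have positive curvature, by Proposition \ref{generic}.
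\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the proof of Proposition \ref{flat}, the planes coming from $\mathcal N$ are those listed after Theorem \ref{A}. They occur at $(p,v)$ exactly when $v\perp e_0$. Projection to $v$ exhibits this set as the unit sphere bundle of $TS^{n-1}\oplus\R e_0$, which is trivial. This proves (ii).

The flat planes at a point of the zero locus form a manifold of dimension $2n-5$ if $p=\pm e_0$, and of dimension $2n-6$ otherwise. So the identity component of the isometry group preserves the fiber $F$ over $e_0$, which is a round sphere. Restriction to $F$ maps it to $SO(n)$.

An element of the kernel fixes the vertical space at $(e_0,v)$ and permutes the flat planes. For every vertical $V$ it therefore preserves the space of horizontal vectors $X\perp v,V$. These are all the hyperplanes of $v^\perp$. So on the horizontal space it acts by $\pm1$ on $v^\perp$ and by $\pm1$ on $v$. The kernel is thus finite, and the identity component has the same dimension as its subgroup $SO(n)$. Finally, the unit quaternions act freely on $\R^4\setminus\{0\}$, and hence on $T^1S^4$. This proves (i).
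\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Let $S^1$ act on $\R^4=\mathbb H$ by left multiplication by $e^{i\theta}$, and give $M^6$ the quotient metric. Its curvature is nonnegative, and it is positive off the image of $\{v\perp e_0\}$. Write $p=p_0e_0+\mathbf p$. The map $(p,v)\mapsto(v,\,p_0+\bar v\mathbf p)$ identifies this hypersurface with $S^3\times S^3$, with the circle acting on the first factor only. So its image is $S^2\times S^3$.

At any point of the hypersurface choose a unit vector $V\perp p,v,e_0,iv$. The map $\rho$ in the proof of Proposition \ref{flat} then anticommutes with $i$. So $\iota$ reverses the action field of the circle, and $\Sigma$ is horizontal. The $A$--tensor vanishes on pairs of vectors tangent to a horizontal submanifold. Hence the flat planes of $\Sigma$ project to flat planes of $M^6$.
\end{proof}

\section{Convexity for invariant metrics on $M_d$}

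In this section $g$ is any $SO(n)$--invariant metric of almost positive curvature on $M_d$, with $n\ge4$.

Let $L=\{z_3=\dots=z_n=0\}$ be the fixed set of $SO(n-2)$. It is a totally geodesic $3$--manifold. Its normal space at each point is the coordinate subspace $\C^{n-2}$, since this is the sum of the nontrivial $SO(n-2)$--summands of the tangent space. On $L$ let $Q$ be the real $2\times2$ matrix whose columns are the real and imaginary parts of $(z_1,z_2)$. By the equations of $M_d$, the matrix $Q^TQ$ is a continuous function of $z_0$, and
\[
(2\det Q)^2=(1-|z_0|^2)^2-|z_0|^{2d}.
\]

The rotations $SO(2)$ of $(z_1,z_2)$ act freely on $L$. The quotient $S=L/SO(2)$ is a $2$--sphere with coordinates $(z_0,\det Q)$. The element of $SO(n)$ that changes the signs of $z_2$ and $z_4$ induces an isometric reflection of $S$. Hence the disc $D=\{\det Q\ge0\}$ has geodesic boundary. The coordinate $z_0$ identifies $D$ with $M_d/SO(n)$. By the horizontal curvature equation, the curvature of $D$ is nonnegative, and it is positive on a dense set.

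\begin{prop}\label{exit}
Every geodesic that starts at an interior point $o$ of $D$ reaches $\partial D$. The first exit point depends continuously on the initial direction, and defines a map $S^1\to\partial D$ of degree one.
\end{prop}

\begin{proof}
By \cite[Theorem 1.10]{CG}, the distance to $\partial D$ is concave, and if it is a positive constant along a geodesic segment then $D$ contains a flat rectangle. Along a ray that stays in the interior, this distance would be nondecreasing and bounded. It would then be constant along a limit geodesic, which is impossible.

Since $\partial D$ is a geodesic, the exit is transversal and therefore continuous. The loop of exit velocities is homotopic, in the unit tangent bundle of $D$, to the fiber over $o$. So it has rotation number one. It is also homotopic to the outward normal along the loop of exit points, whose rotation number is the degree of that loop.
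\end{proof}

Let $\mathfrak q=\R^2\wedge\R^{n-2}\subset\mathfrak{so}(n)$. Along $L$ the action field of $y\wedge e_k$, $k\ge3$, is normal to $L$, and it moves $(\operatorname{Re}z_k,\operatorname{Im}z_k)$ with velocity $Q^Ty$. So where $\det Q\ne0$, the map $\mathcal A\colon\zeta\mapsto\zeta^*$ is an isomorphism from $\mathfrak q$ to the normal space. At such points define a positive definite quadratic form on $\R^2$ by
\[
G(y)=\big|(\mathcal A^*)^{-1}(y\wedge e_3)\big|^2=\hat G(Q^{-1}y).
\]
Here $\hat G$ is the Gram matrix of $d\operatorname{Re}z_3$ and $d\operatorname{Im}z_3$, which is smooth and positive definite on all of $L$.

By equivariance, $G$ is a field of quadratic forms on the plane bundle $\mathcal E=L\times_{SO(2)}\R^2$ over $S\setminus\partial D$. We give $\mathcal E$ the connection for which constant vectors $y$ along horizontal curves in $L$ are parallel. The next statement is a form of the concavity theorem of \cite{VZ}. We include its short proof.

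\begin{prop}\label{convex}
If $y\ne0$ is parallel along a geodesic in the interior of $D$, then $G(y)$ is convex. Wherever its second derivative vanishes, the corresponding orbit lies in $Z(g)$.
\end{prop}

\begin{proof}
Lift the geodesic horizontally to a geodesic $\gamma$ in $L$. Then $\gamma$ is perpendicular to the $SO(n)$--orbits, and the normal bundle of $L$ is parallel along it. Action fields are Jacobi fields, so $\mathcal A''=-R_{\dot\gamma}\mathcal A$. Moreover
\[
\la\mathcal A'\zeta_1,\mathcal A\zeta_2\ra-\la\mathcal A\zeta_1,\mathcal A'\zeta_2\ra=\la[\zeta_1^*,\zeta_2^*],\dot\gamma\ra=0 .
\]
Thus $\mathcal S=\mathcal A'\mathcal A^{-1}$ is symmetric, and $\mathcal S'=-\mathcal S^2-R_{\dot\gamma}$. The nonzero normal field $J=(\mathcal A^*)^{-1}(y\wedge e_3)$ satisfies $J'=-\mathcal SJ$. Therefore
\[
G(y)''=2\curv(\dot\gamma,J)+6|\mathcal SJ|^2 .\qedhere
\]
\end{proof}

Let $\nu_-\le\nu_+$ be the eigenvalues of $G$. The matrix $G^{-1}=Q\hat G^{-1}Q^T$ extends smoothly to all of $L$, and it has rank one where $\det Q=0$. So $\nu_-$ extends to a continuous function on $S$ that is smooth near $\partial D$ and invariant under the reflection. Near $\partial D$ its eigenline is continuous, and on $\partial D$ this eigenline is
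\[
\ell=\operatorname{image}Q .
\]

\begin{prop}\label{minimax}
We have $\max_D\nu_-\le\inf\nu_+$, where the infimum is over the interior of $D$.
\end{prop}

\begin{proof}
Let $\nu_-$ attain its maximum at $q\in D$, and suppose that $\nu_+(q')<\nu_-(q)$ at an interior point $q'$. Join $q'$ to $q$ by a minimal geodesic of $S$. Because of the reflection, it does not meet $\partial D$ before $q$. Choose a point $q''$ on it, shortly before $q$, with $\nu_-(q'')>\nu_+(q')$.

For every parallel unit field $y$, the function $G(y)$ increases by at least $\nu_-(q'')-\nu_+(q')$ between $q'$ and $q''$. By convexity its derivative beyond $q''$ is at least some $\eta>0$ that is independent of $y$. Hence $\nu_-$ grows at rate at least $\eta$ beyond $q''$, for as long as the geodesic stays in the interior.

If $q$ is interior, continuing past $q$ contradicts maximality. If $q\in\partial D$, then $q$ is a maximum of $\nu_-$ on all of $S$, at which $\nu_-$ is smooth. So $d\nu_-=0$ at $q$, which is again a contradiction.
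\end{proof}

\section{Topological computations}

\begin{prop}\label{winding}
In a trivialization of $\mathcal E$ over $D$, the line $\ell$ turns through the angle $\pm d\pi$ along $\partial D$.
\end{prop}

\begin{proof}
Each $SO(2)$--orbit over $D$ has exactly one point at which $Q$ is symmetric and positive semidefinite. This continuous section trivializes $\mathcal E$. Over $\partial D$ we have $(z_1,z_2)=e^{i\phi}r$ with $r\in\R^2$ and $e^{2i\phi}|r|^2=-z_0^d$. On the section, $r$ is parallel to $(\cos\phi,\sin\phi)$, and it spans $\ell$. As $z_0$ goes once around the boundary, $\phi$ increases by $d\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{winding}, $\ell$ does not extend to a line field on $D$. So $\nu_-=\nu_+$ at some interior point $o$. Let $\nu$ be this common value, and put $\tilde G(y)=G(y)-\nu|y|^2$. Then $\tilde G=0$ at $o$. By Proposition \ref{minimax}, the least eigenvalue of $\tilde G$ is nonpositive everywhere.

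Let $\gamma_\theta$ be the geodesic from $o$ in the direction of angle $\theta$, stopped at $\partial D$. Let $\ell(\theta)\subset\mathcal E_o$ be the parallel translate of $\ell$ from its endpoint. By Propositions \ref{exit} and \ref{winding}, $\ell(\theta)$ turns through $\pm d\pi$ as $\theta$ goes around the circle.

Take an eigenvector for $\nu_-$ at an interior point of $\gamma_\theta$, and extend it to a parallel field $y$. Then $\tilde G(y)$ is nonpositive at that point and zero at $o$. By convexity it is nonpositive in between. Letting the point tend to $\partial D$, we get
\begin{equation}\label{ray}
\tilde G(y)\le0\quad\text{along }\gamma_\theta,\qquad\text{if $y$ is parallel and starts in }\ell(\theta).
\end{equation}
Let $B_\theta=\cos\theta\,B_0+\sin\theta\,B_{\pi/2}$ be the covariant derivative of $\tilde G$ at $o$ in the direction $\theta$. It is a quadratic form on $\mathcal E_o$, and \eqref{ray} gives
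\begin{equation}\label{sign}
B_\theta\le0\quad\text{on }\ell(\theta).
\end{equation}

Call $\theta$ \emph{flat} if equality holds in \eqref{sign}. In that case convexity and \eqref{ray} force $\tilde G(y)\equiv0$ along $\gamma_\theta$. By Proposition \ref{convex}, all orbits over $\gamma_\theta$ then lie in $Z(g)$. Since $Z(g)$ has empty interior, the flat directions form a closed nowhere dense set.

Because $B_{\theta+\pi}=-B_\theta$, \eqref{sign} shows that no $B_\theta$ is definite. So $\det B_\theta\le0$. If $\det B_\theta=0$, then one of $B_\theta$, $B_{\theta+\pi}$ is positive semidefinite, and that direction is flat. Hence the quadratic form $\det B_\theta$ is not identically zero, and it vanishes on at most one pair of opposite directions.

Suppose first that $\det B_\theta<0$ for all $\theta$. The trace free part of $B_\theta$ then depends linearly on the direction and never vanishes. So the positive eigenline of $B_\theta$ turns through $\pm\pi$. By \eqref{sign}, $\ell(\theta)$ never equals this line, and so it turns through the same angle. Thus $d=1$.

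Otherwise we may assume that $\det B_\theta=0$ exactly for $\theta=0,\pi$. We claim that some line $\ell_0\subset\ker B_0$ is null for $B_{\pi/2}$. If $B_0=0$, take either null line of the indefinite form $B_{\pi/2}$. If $B_0$ has rank one, take $\ell_0=\ker B_0$; were $B_{\pi/2}$ nonzero on it, $\det B_\theta$ would change sign at $\theta=0$. In orthonormal coordinates with first axis $\ell_0$,
\[
B_\theta(y)=\beta\sin\theta\;y_1y_2+\beta_1(\theta)\,y_2^2,\qquad\beta\ne0 .
\]

Let $\vartheta(\theta)$ be a continuous choice of the angle from $\ell_0$ to $\ell(\theta)$. For $\theta\in(0,\pi)$, the form $B_\theta$ is positive on the lines just to one side of $\ell_0$, and this side does not depend on $\theta$. By \eqref{sign}, $\vartheta$ cannot cross a multiple of $\pi$ on $(0,\pi)$. So on $[0,\pi]$ it stays in a single interval $[k\pi,(k+1)\pi]$. The same holds on $[\pi,2\pi]$. The total change of $\vartheta$ is therefore at most $2\pi$, which proves (i).

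If $d=2$, we are in this second case, and $\vartheta$ changes by exactly $\pi$ on each half. Hence $\ell(0)=\ell(\pi)=\ell_0$, and both $0$ and $\pi$ are flat. So $Z(g)$ contains all orbits over the geodesic $\gamma_0\cup\gamma_\pi$, which runs from $\partial D$ to $\partial D$. The orbits over a short interior subarc form a hypersurface. The geodesic either is a simple arc with distinct endpoints on $\partial D$, or contains a simple closed curve. In both cases it separates $D$. The complement of $Z(g)$ is dense, so it is disconnected. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Suppose that $M=T^1S^4$ has such a metric and action. Recall that $M$ is $2$--connected with $H_3(M)=\mathbb Z_2$. The subgroup $S^3$ is one of the two normal factors of $SO(4)$. So $SO(3)=SO(4)/S^3$ acts on the $2$--connected $4$--manifold $N=M/S^3$, with principal orbits of dimension $0$, $2$ or $3$.

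In dimension $0$, every isotropy group in $M$ is conjugate to $SO(3)$. This group has index two in its normalizer, and $N$ is simply connected. So $M=S^3\times N$, which has the wrong homology.

In dimension $3$, $M$ has cohomogeneity one. By the classification in \cite{GWZ}, the only $2$--connected positively curved cohomogeneity one $7$--manifold with $H_3=\mathbb Z_2$ is the manifold called $P_2$ there. It is not diffeomorphic to $T^1S^4$ (\cite{GVZ}, \cite{Go}).

In dimension $2$, the action on $N$ has a fixed point, since otherwise $N$ would be covered by the product of $S^2$ with a surface. By \cite[IV.8.6]{Br}, there are then no exceptional orbits, and the orbit space is a disc whose boundary consists of the singular orbits. These are fixed points, with representation $\R^3\oplus\R$. So the isotropy groups in $M$ are the standard $SO(3)$ over the boundary and the standard $SO(2)$ over the interior. By \cite[V.6 and VI.6]{Br}, such smooth actions are classified by the absolute value $d$ of the degree of the map $\ell\colon\partial D\to\R P^1$ that records the line fixed by the singular isotropy group. For $d=0$ the manifold is $S^3\times S^4$. For $d\ge1$ it is $M_d^7$, by Proposition \ref{winding}. Homology excludes $d\le1$, and Theorem \ref{C} excludes $d\ge2$.
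\end{proof}

\end{document}
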